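\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Cartan subalgebras of finite solvable Lie conformal algebras\\ via Fitting's lemma}
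\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Omirov and Tan recently proved that Cartan subalgebras of a finite solvable Lie conformal algebra exist and form a single orbit under the group generated by exponentials of zero modes of elements of the derived algebra. We give a short proof of this theorem whose only outside ingredient is the conformal version of Lie's theorem. The idea is to evaluate the $\lambda$-bracket at a generic complex number. The resulting linear operators obey Fitting's lemma, and their generalized kernels are the Cartan subalgebras. Conjugacy then amounts to solving one scalar linear equation for each nonzero weight. Algebras with torsion need no separate treatment, and the proof also parametrizes the Cartan subalgebras by an affine space.
\end{abstract}

\section{Introduction}

Lie conformal algebras are the algebraic form of the commutation relations between local fields \cite{Kac}. For those that are finitely generated over $\C[\partial]$, D'Andrea and Kac \cite{DK} carried over a large part of classical Lie theory, including the theorems of Lie and Engel. The solvable ones are of particular interest because every finite vertex algebra gives rise to one \cite{AD2008}. D'Andrea and Marchei \cite{DM2012} constructed Cartan subalgebras of finite vertex algebras and asked whether they are conjugate by inner automorphisms.

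Omirov and Tan \cite[Theorems~4.6 and~4.13]{OT} settled the matter for every finite solvable Lie conformal algebra $\cR$, free or not. They showed that $\cR$ has a Cartan subalgebra, and that one Cartan subalgebra can be carried to any other by finitely many automorphisms $\exp(d_x)$, where $d_x$ is the zero mode of an element $x$ of the derived algebra $\cR^2$. The purpose of this paper is to give a simpler proof of this theorem (Theorems~\ref{th:existence} and~\ref{th:conjugacy} below). The results of \cite{OT} on conformal tori and solvable extensions are not considered here.

In a finite-dimensional complex Lie algebra, a Cartan subalgebra is the generalized kernel of $\operatorname{ad}a$ for a regular element $a$ \cite{Barnes,Bourbaki,Humphreys}. The obvious conformal versions of this construction both fail. The generalized kernel of the zero mode may be the whole algebra for every $a$, while that of the formal operator $[a_\lambda\,\cdot\,]$ may be zero for a generic $a$ (Example~\ref{ex:rank-two}). The existence proof in \cite{OT} gets around this by a theorem of D'Andrea and Marchei \cite[\S4]{DM2012}, which modifies $a$ so that it generates a nilpotent subalgebra. The conjugacy proof in \cite{OT} starts from the generalized weight decomposition of modules over nilpotent algebras \cite{BDK}. It establishes the exactness of the weight functors, deduces that Cartan subalgebras pass to quotients, classifies the complements to an abelian ideal of rank one, and concludes by induction on the rank. In both proofs torsion is dealt with in a further step.

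We avoid all of these steps by working with the operator
\[
T_{a,\alpha}\colon x\longmapsto [a_\lambda x]\big|_{\lambda=\alpha},\qquad a\in\cR,\quad \alpha\in\C,
\]
for a generic \emph{pair} $(a,\alpha)$. It is not $\C[\partial]$-linear and it is not a derivation, but it fails to be so only by a shift of variables, and its generalized kernel is still a subalgebra. Although $\cR$ is usually infinite-dimensional, Fitting's lemma applies, because $T_{a,\alpha}$ is either zero or bijective on each factor of the flag given by Lie's theorem. This yields existence in a few lines. Furthermore, $T_{a,\alpha}$ depends only on the class of $a$ in the finite-dimensional space $\cR/(\partial+\alpha)\cR$. To prove conjugacy it is therefore enough to move this class into the image of a given Cartan subalgebra, which is done one coordinate at a time.

The overall plan, to describe Cartan subalgebras by regular elements and then to move a regular element, is the classical one \cite[Chapter~VII]{Bourbaki}. Choosing $a$ outside the kernels of the nonzero weights follows \cite{DM2012,OT}. Evaluation of $\lambda$ at a number occurs in \cite[Lemma~3.1]{OT}, where it serves to prove invariance of the nilradical. Our Lemma~\ref{le:fitting}(i) and formula \eqref{eq:exp} have counterparts in \cite[Proposition~4.4 and Lemma~4.12]{OT}. What we add is the use of the operators $T_{a,\alpha}$ as regular elements, together with the reduction modulo $\partial+\alpha$. No result of \cite{OT} is used in the proofs.

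Section~2 fixes notation and records Lie's theorem. Section~3 proves existence and conjugacy. It ends with the parametrization of Cartan subalgebras, the application to vertex algebras, and an example.

We abbreviate Lie conformal algebra to \emph{LCA}. Submodules are $\C[\partial]$-submodules, \emph{finite} means finitely generated over $\C[\partial]$, and $\cR$ is always a finite solvable LCA, possibly with torsion.

\section{Preliminaries}

We recall the definitions that we need; see \cite{DK,Kac} for background.

\begin{definition}
An \emph{LCA} is a $\C[\partial]$-module $\mathcal L$ with a $\C$-bilinear map $(a,b)\mapsto[a_\lambda b]\in\mathcal L[\lambda]$ such that
\begin{align*}
&[\partial a_\lambda b]=-\lambda[a_\lambda b],\qquad [a_\lambda\partial b]=(\partial+\lambda)[a_\lambda b] &&\text{(sesquilinearity)},\\
&[a_\lambda b]=-[b_{-\partial-\lambda}a] &&\text{(skew-symmetry)},\\
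&[a_\lambda[b_\mu c]]-[b_\mu[a_\lambda c]]=[[a_\lambda b]_{\lambda+\mu}c] &&\text{(Jacobi identity)}.
\end{align*}
A \emph{conformal $\mathcal L$-module} is a $\C[\partial]$-module $\cM$ with a $\C$-bilinear action $(a,v)\mapsto a_\lambda v\in\cM[\lambda]$ that obeys sesquilinearity and the Jacobi identity.
\end{definition}

Given submodules $\mathcal U,\mathcal U'\subseteq\mathcal L$, let $[\mathcal U\cdot\mathcal U']$ be the submodule generated by the coefficients of all $[u_\lambda u']$ with $u\in\mathcal U$, $u'\in\mathcal U'$. Subalgebras, ideals, solvability and nilpotence are defined from this product as for Lie algebras. We write $\mathcal L^1=\mathcal L$ and $\mathcal L^{k+1}=[\mathcal L\cdot\mathcal L^k]$. The \emph{normalizer} $N_{\mathcal L}(\cH)$ of a subalgebra $\cH$ consists of all $x$ with $[x_\lambda\cH]\subseteq\cH[\lambda]$, or equivalently, by skew-symmetry, with $[\cH_\lambda x]\subseteq\cH[\lambda]$. A \emph{Cartan subalgebra} is a nilpotent subalgebra that equals its normalizer.

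The proof of the main theorem quotes only the following result of D'Andrea and Kac \cite[\S8]{DK}; see also \cite[\S14.2]{BDK} and \cite[Theorem~3.1]{DM2012}.

\begin{theorem}[Lie's theorem]\label{th:lie}
Every nonzero finite conformal module over a finite solvable LCA $\cR$ contains a vector $v\neq0$ such that $a_\lambda v\in\C[\lambda]v$ for all $a\in\cR$.
\end{theorem}

Apply this to the adjoint module and to its successive quotients. Since $\cR$ is a Noetherian module, we obtain a finite chain of ideals
\[
0=\cM_0\subsetneq\cM_1\subsetneq\dots\subsetneq\cM_n=\cR,\qquad \cM_i=\cM_{i-1}+\C[\partial]v_i,
\]
and $\C$-linear maps $\phi_i\colon\cR\to\C[\lambda]$, $a\mapsto\phi_i(a,\lambda)$, called \emph{weights}, such that
\begin{equation}\label{eq:flag}
[a_\lambda f(\partial)v_i]\equiv\phi_i(a,\lambda)\,f(\partial+\lambda)v_i \pmod{\cM_{i-1}[\lambda]}
\end{equation}
for all $a\in\cR$ and $f\in\C[\partial]$. We fix this flag and put $I=\{i\mid\phi_i\neq0\}$. Its standard properties are as follows.

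\begin{lemma}\label{le:weights}
Each weight satisfies $\phi_i(\partial a,\lambda)=-\lambda\phi_i(a,\lambda)$ and $\phi_i(\cR^2)=0$. For $i\in I$, the module $\cM_i/\cM_{i-1}$ is free of rank one, and $v_i$ may be chosen in $\cR^2$.
\end{lemma}

\begin{proof}
The first identity is sesquilinearity. The Jacobi identity and \eqref{eq:flag} give $[[a_\lambda b]_{\lambda+\mu}v_i]\equiv0$ modulo $\cM_{i-1}$. As $\lambda$ and $\lambda+\mu$ are independent, $\phi_i$ kills every coefficient of $[a_\lambda b]$, and so $\phi_i(\cR^2)=0$.

Let $\phi_i(a,\lambda)\ne0$ and $f\ne0$. The leading coefficient in $\lambda$ of the right side of \eqref{eq:flag} is a nonzero scalar multiple of $v_i$. Hence $f(\partial)v_i\notin\cM_{i-1}$, which proves freeness. Taking $f=1$, we also see that $v_i$ is congruent modulo $\cM_{i-1}$ to a scalar multiple of a coefficient of $[a_\lambda v_i]$, and we may replace $v_i$ by that element.
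\end{proof}

From now on $v_i\in\cR^2$ for $i\in I$. For $a\in\cR$ and $\alpha\in\C$ define a $\C$-linear operator on $\cR$ and its generalized kernel by
\[
T_{a,\alpha}(x)=[a_\lambda x]\big|_{\lambda=\alpha},\qquad \cE_{a,\alpha}=\bigcup_{k\geq1}\ker T_{a,\alpha}^{\,k}.
\]
By sesquilinearity and the Jacobi identity, $T=T_{a,\alpha}$ satisfies
\begin{equation}\label{eq:twisted}
T\partial=(\partial+\alpha)T,\qquad T[x_\lambda y]=[(Tx)_{\lambda+\alpha}y]+[x_\lambda Ty].
\end{equation}
Since $[(\partial+\alpha)r_\lambda x]=(\alpha-\lambda)[r_\lambda x]$ and $\phi_i((\partial+\alpha)r,\lambda)=(\alpha-\lambda)\phi_i(r,\lambda)$, we also have
\begin{equation}\label{eq:class}
a-b\in(\partial+\alpha)\cR\quad\Longrightarrow\quad T_{a,\alpha}=T_{b,\alpha}\ \text{ and }\ \phi_i(a,\alpha)=\phi_i(b,\alpha)\ \text{ for all }i.
\end{equation}

The \emph{zero mode} $d_x=T_{x,0}$ is a $\C[\partial]$-linear derivation by \eqref{eq:twisted}. If $x\in\cR^2$, then $d_x(\cM_i)\subseteq\cM_{i-1}$ for all $i$ by Lemma~\ref{le:weights}. Thus $d_x$ is nilpotent and $\exp(d_x)$ is an automorphism of $\cR$, with inverse $\exp(d_{-x})$. Let $G$ be the group of finite products of these automorphisms. Every $g\in G$ induces the identity on $\cR/\cR^2$ and satisfies $gT_{a,\alpha}g^{-1}=T_{g(a),\alpha}$. Consequently,
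\begin{equation}\label{eq:equivariance}
\phi_i(g(a),\lambda)=\phi_i(a,\lambda),\qquad g(\cE_{a,\alpha})=\cE_{g(a),\alpha}\qquad(g\in G).
\end{equation}

\section{Cartan subalgebras of finite solvable Lie conformal algebras}

Both existence and conjugacy rest on the following form of Fitting's lemma.

\begin{lemma}\label{le:fitting}
Let $a\in\cR$ and $\alpha\in\C$, and write $\cE=\cE_{a,\alpha}$ and $\cE_i=\cE\cap\cM_i$.
\begin{itemize}
\item[\rm(i)] $\cE$ is a subalgebra, and it contains every nilpotent subalgebra that contains $a$.
\item[\rm(ii)] If $\phi_i(a,\alpha)\neq0$, then $\cE_i\subseteq\cM_{i-1}$. If $\phi_i(a,\alpha)=0$, then $\cM_i=\cE_i+\cM_{i-1}$.
\item[\rm(iii)] $\cR=\cE+\cR^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $T=T_{a,\alpha}$. Iterating \eqref{eq:twisted} gives
\[
T^k\partial=(\partial+k\alpha)T^k,\qquad
T^k[x_\lambda y]=\sum_{j=0}^k\binom kj\,[(T^jx)_{\lambda+j\alpha}\,T^{k-j}y],
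\]
so $\cE$ is a subalgebra. If a subalgebra $\cK$ contains $a$, then $T^k(\cK)\subseteq\cK^{k+1}$. This proves (i).

On $\cM_i/\cM_{i-1}$ the operator $T$ acts by $f(\partial)v_i\mapsto\phi_i(a,\alpha)f(\partial+\alpha)v_i$. This map is zero if $\phi_i(a,\alpha)=0$. Otherwise the factor is free and the map is bijective, which gives the first assertion of (ii). We obtain the second while proving, by induction on $i$, that
\begin{equation}\label{eq:fitting}
\cM_i=\cE_i+T(\cM_i).
\end{equation}
The case $i=0$ is trivial, so assume \eqref{eq:fitting} for $i-1$. If $\phi_i(a,\alpha)\ne0$, then $\cM_i=T(\cM_i)+\cM_{i-1}$, and \eqref{eq:fitting} follows. If $\phi_i(a,\alpha)=0$ and $x\in\cM_i$, then $Tx\in\cM_{i-1}$, so there is $y\in\cM_{i-1}$ with $Tx-Ty\in\cE$. Hence $x-y\in\cE_i$. Thus $\cM_i=\cE_i+\cM_{i-1}$, and again \eqref{eq:fitting} follows.

Finally, (iii) follows from \eqref{eq:fitting} with $i=n$, because $T(\cR)\subseteq\cR^2$.
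\end{proof}

\subsection{Existence of Cartan subalgebras}

\begin{definition}
Let $\cS$ be a subalgebra of $\cR$. A pair $(a,\alpha)\in\cS\times\C$ is \emph{regular for $\cS$} if $\phi_i(a,\alpha)\neq0$ for every $i$ such that $\phi_i(\cS)\neq0$.
\end{definition}

Regular pairs always exist. Indeed, a complex vector space is not a finite union of proper subspaces, so some $a\in\cS$ makes all the relevant polynomials $\phi_i(a,\lambda)$ nonzero. It remains to choose $\alpha$ different from their roots.

\begin{proposition}\label{pr:regular}
\leavevmode
\begin{itemize}
\item[\rm(i)] If $(a,\alpha)$ is regular for $\cR$, then $\cE_{a,\alpha}$ is nilpotent.
\item[\rm(ii)] If $(a,\alpha)$ is regular for a Cartan subalgebra $\cH$, then $\cH=\cE_{a,\alpha}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(a,\alpha)$ be regular for a subalgebra $\cS$, and keep the notation of Lemma~\ref{le:fitting}. Then
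\begin{equation}\label{eq:lower}
[\cS\cdot\cE_i]\subseteq\cM_{i-1},\qquad 1\le i\le n.
\end{equation}
Indeed, if $\phi_i(\cS)=0$, this follows from \eqref{eq:flag}. Otherwise $\cE_i$ itself lies in the ideal $\cM_{i-1}$, by Lemma~\ref{le:fitting}(ii).

For $\cS=\cR$, inclusion \eqref{eq:lower} gives $[\cE\cdot\cE_i]\subseteq\cE_{i-1}$, whence $\cE^{n+1}=0$.

For $\cS=\cH$, we have $\cH\subseteq\cE$ by Lemma~\ref{le:fitting}(i), so \eqref{eq:lower} gives $[\cH\cdot\cE_i]\subseteq\cE_{i-1}$. Thus $\cE_{i-1}\subseteq\cH$ implies $\cE_i\subseteq N_{\cR}(\cH)=\cH$. Starting from $\cE_0=0$, we reach $\cE=\cE_n\subseteq\cH$.
\end{proof}

A Cartan subalgebra is now obtained by taking a generalized kernel twice.

\begin{theorem}\label{th:existence}
A finite solvable LCA $\cR$ has a Cartan subalgebra.
\end{theorem}

\begin{proof}
Let $(a,\alpha)$ be regular for $\cR$. By Lemma~\ref{le:fitting}(iii), there is $b\in\cE_{a,\alpha}$ with $a-b\in\cR^2$. The weights vanish on $\cR^2$, so $(b,\alpha)$ is also regular for $\cR$. By Proposition~\ref{pr:regular}(i), both $\cE_{a,\alpha}$ and $\cH=\cE_{b,\alpha}$ are nilpotent. Since $b$ lies in the nilpotent subalgebra $\cE_{a,\alpha}$, Lemma~\ref{le:fitting}(i) gives $b\in\cH$. If $x$ normalizes $\cH$, then $T_{b,\alpha}(x)\in\cH$, so a power of $T_{b,\alpha}$ kills $x$, that is, $x\in\cH$. Hence $\cH$ is a Cartan subalgebra.
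\end{proof}

\subsection{Conjugacy of Cartan subalgebras}

Let $i\in I$ and $b\in\cR$. Skew-symmetry and \eqref{eq:flag} give $d_{v_i}(b)\equiv-\phi_i(b,-\partial)v_i$ modulo $\cM_{i-1}$. Moreover, $d_{v_i}^2(\cR)\subseteq d_{v_i}(\cM_i)\subseteq\cM_{i-1}$, since $v_i\in\cM_i\cap\cR^2$. Therefore
\begin{equation}\label{eq:exp}
\exp(c\,d_{v_i})(b)\equiv b-c\,\phi_i(b,-\partial)v_i\pmod{\cM_{i-1}},\qquad c\in\C.
\end{equation}
Write $I=\{i_1<\dots<i_m\}$, and for $t=(t_i)\in\C^I$ put
\[
g_t=\exp(t_{i_1}d_{v_{i_1}})\cdots\exp(t_{i_m}d_{v_{i_m}})\in G.
\]

\begin{lemma}\label{le:elimination}
Let $\cH$ be a Cartan subalgebra and let $(a,\alpha)$ be regular for $\cR$. Then $g_t(a)\in\cH+(\partial+\alpha)\cR$ for some $t\in\C^I$.
\end{lemma}

\begin{proof}
Put $\cW=\cH+(\partial+\alpha)\cR$. Starting from $a_n=a$, we construct elements $a_i\in G(a)$ with $a_i\in\cW+\cM_i$, for $i=n,\dots,0$. Suppose that $a_i$ has been found and $i\geq1$.

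Let $i\notin I$. By Proposition~\ref{pr:regular}(ii), $\cH$ has the form $\cE_{b,\beta}$, so $\cM_i\subseteq\cH+\cM_{i-1}$ by Lemma~\ref{le:fitting}(ii). We may take $a_{i-1}=a_i$.

Let $i\in I$. Modulo $\cW$ the operator $\partial$ acts as $-\alpha$, so $a_i\equiv c\,v_i$ modulo $\cW+\cM_{i-1}$ for some $c\in\C$. By \eqref{eq:exp} and \eqref{eq:equivariance},
\[
\exp(t_i\,d_{v_i})(a_i)\equiv\bigl(c-t_i\,\phi_i(a,\alpha)\bigr)v_i\pmod{\cW+\cM_{i-1}}.
\]
Take $t_i=c/\phi_i(a,\alpha)$ and $a_{i-1}=\exp(t_i\,d_{v_i})(a_i)$.

At the end, $a_0=g_t(a)$ lies in $\cW$.
\end{proof}

\begin{theorem}\label{th:conjugacy}
Let $\cH_1$ and $\cH_2$ be Cartan subalgebras of a finite solvable LCA $\cR$. There are $x_1,\dots,x_s\in\cR^2$, with nilpotent zero modes, such that
\[
\cH_2=\exp(d_{x_1})\cdots\exp(d_{x_s})(\cH_1).
\]
\end{theorem}

\begin{proof}
Fix a pair $(a,\alpha)$ regular for $\cR$, and let $\cH$ be any Cartan subalgebra. Lemma~\ref{le:elimination} provides $t\in\C^I$ and $h\in\cH$ with $g_t(a)-h\in(\partial+\alpha)\cR$. By \eqref{eq:class} and \eqref{eq:equivariance}, $\phi_i(h,\alpha)=\phi_i(a,\alpha)$ for all $i$. So $(h,\alpha)$ is regular for $\cR$, and hence for $\cH$. Proposition~\ref{pr:regular}(ii), \eqref{eq:class} and \eqref{eq:equivariance} now give
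\begin{equation}\label{eq:orbit}
\cH=\cE_{h,\alpha}=\cE_{g_t(a),\alpha}=g_t(\cE_{a,\alpha}).
\end{equation}
Thus $\cH_1$ and $\cH_2$ both lie in the $G$-orbit of $\cE_{a,\alpha}$.
\end{proof}

This completes the proof of the theorem of Omirov and Tan. The same argument lists all Cartan subalgebras without repetition.

\begin{corollary}\label{co:affine}
The Cartan subalgebras of $\cR$ are exactly the subalgebras $\cE_{a,\alpha}$ with $(a,\alpha)$ regular for $\cR$. If $\cH$ is one of them, then $t\mapsto g_t(\cH)$ is a bijection from $\C^I$ onto the set of all Cartan subalgebras.
\end{corollary}

\begin{proof}
The first assertion and surjectivity follow from Theorem~\ref{th:existence} and \eqref{eq:orbit}. Suppose that $g_s(\cH)=g_t(\cH)$ with $s\neq t$. Let $i$ be the largest index with $c=t_i-s_i\ne0$, and let $\cK$ be the image of $\cH$ under the product of the factors of $g_s$ of index at least $i$. The factors of index less than $i$ act trivially on $\cR/\cM_{i-1}$, so
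\[
\exp(c\,d_{v_i})(\cK)\subseteq\cK+\cM_{i-1}.
\]
As in \eqref{eq:orbit}, write $\cK=\cE_{h,\alpha}$ with $h\in\cK$ and $(h,\alpha)$ regular for $\cR$. By \eqref{eq:exp} and Lemma~\ref{le:fitting}(ii),
\[
c\,\phi_i(h,-\partial)v_i\in(\cK+\cM_{i-1})\cap\cM_i=(\cK\cap\cM_i)+\cM_{i-1}=\cM_{i-1}.
\]
This is impossible, since $\cM_i/\cM_{i-1}$ is free on $v_i$ and $\phi_i(h,\lambda)\neq0$.
\end{proof}

We next recall how the answer to the question of D'Andrea and Marchei follows, as in \cite[Theorem~4.15]{OT}. A vertex algebra $\cV$ becomes an LCA $\cV^{\mathrm{Lie}}$ under $[a_\lambda b]=\sum_{k\geq0}\frac{\lambda^k}{k!}a_{(k)}b$, and then $d_x=x_{(0)}$. A \emph{Cartan subalgebra} of a finite vertex algebra $\cV$ is a vertex subalgebra that is nilpotent and self-normalizing in $\cV^{\mathrm{Lie}}$ \cite[Remark~5.1]{DM2012}.

\begin{corollary}\label{co:vertex}
In a finite vertex algebra $\cV$, one Cartan subalgebra can be carried to any other by a finite product of vertex algebra automorphisms $\exp(x_{(0)})$ with $x\in(\cV^{\mathrm{Lie}})^2$.
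\end{corollary}

\begin{proof}
By a theorem of D'Andrea \cite[Theorem~3.3]{AD2008}, $\cV^{\mathrm{Lie}}$ is solvable whenever $\cV$ is finite. So Theorem~\ref{th:conjugacy} applies to it. The operator $x_{(0)}$ kills the vacuum, and the commutator formula gives $[x_{(0)},b_{(k)}]=(x_{(0)}b)_{(k)}$ for all $k\in\mathbb Z$. Hence $x_{(0)}$ is a derivation of $\cV$. For $x\in(\cV^{\mathrm{Lie}})^2$ it is nilpotent, so its exponential is an automorphism of $\cV$.
\end{proof}

The last example shows why $\lambda$ should be given a generic value, rather than set to zero or kept formal.

\begin{example}\label{ex:rank-two}
Let $\cR=\C[\partial]e\oplus\C[\partial]v$, with $[e_\lambda v]=\lambda v$ and $[e_\lambda e]=[v_\lambda v]=0$. Here $d_e=0$, $d_v(e)=\partial v$ and $d_v(v)=0$. All zero modes are therefore nilpotent, and $\cE_{x,0}=\cR$ for every $x$. On the other hand, for $a=e+v$ we have
\[
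[a_\lambda(p(\partial)a+q(\partial)v)]=\bigl((\partial+2\lambda)\,p(\partial+\lambda)+\lambda\,q(\partial+\lambda)\bigr)v,
\]
which vanishes only if $p=q=0$. So the generalized kernel of the formal operator $[a_\lambda\,\cdot\,]$ is zero. For $\alpha\ne0$, however, $a$ is congruent modulo $(\partial+\alpha)\cR$ to $e-\alpha^{-1}\partial v=\exp(-\alpha^{-1}d_v)(e)$. Since $\cE_{e,\alpha}=\C[\partial]e$, we get the Cartan subalgebra
\[
\cE_{a,\alpha}=\C[\partial](e-\alpha^{-1}\partial v).
\]
By Corollary~\ref{co:affine}, the Cartan subalgebras of $\cR$ are precisely $\C[\partial](e+t\,\partial v)$, $t\in\C$.
\end{example}

\end{document}
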